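\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

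\title{Gamma conjecture I fails for K-stable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that neither Conjecture $\cO$ nor Gamma conjecture I of Galkin--Golyshev--Iritani holds for K\"ahler--Einstein Fano manifolds. For each conjecture we construct infinitely many counterexamples which are K-stable and have Picard number two. The counterexamples to Gamma conjecture I satisfy Property $\cO$, and we compute their principal asymptotic class: it comes from an exceptional sheaf supported in codimension four. We also give toric K\"ahler--Einstein counterexamples to Conjecture $\cO$ in every odd dimension at least seven.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gamma conjectures of Galkin--Golyshev--Iritani \cite{GGI} relate the quantum differential equation of a Fano manifold $Y$ to its derived category. The first of them predicts that the dominant eigenvalue of quantum multiplication by $c_1(Y)$ corresponds to the structure sheaf. It has been proved for Grassmannians \cite{GGI}, Fano threefolds of Picard number one \cite{GZ}, del Pezzo surfaces \cite{HKLY}, and Fano complete intersections in projective space \cite{SS,Ke}.

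Galkin--Hu--Iritani--Ke--Li--Su \cite{GHIKLS} found that the prediction fails for the toric varieties $\bP_{\bP^r}(\cO\oplus\cO(r))$ with $r\ge 3$. These varieties have non-reductive automorphism groups, so they carry no K\"ahler--Einstein metric. One may therefore ask whether the failure is a symptom of instability, and whether the conjecture survives for K-polystable, or at least for K-stable, Fano manifolds. We show that it does not.

In Section~\ref{S:construction} we construct the examples and prove that they are K-stable. In Section~\ref{S:spectrum} we compute their quantum spectrum, and in Section~\ref{S:class} their principal asymptotic class. The main results are Theorems \ref{T:A}, \ref{T:B} and \ref{T:C} below.

\subsubsection*{Recollection of the conjectures}
Let $Y$ be a Fano manifold of dimension $n$, and let $\star$ be the small quantum product on its even cohomology $\rH^\bullet(Y)$, with all Novikov variables equal to $1$. Let $T$ be the spectral radius of $c_1(Y)\star(-)$. One says that $Y$ has \emph{Property $\cO$} if
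\begin{enumerate}
\item $T$ is an eigenvalue of multiplicity one; and
\item every eigenvalue of modulus $T$ has the form $\zeta T$ with $\zeta^\iota=1$, where $\iota$ is the Fano index.
\end{enumerate}
\emph{Conjecture $\cO$} asserts that every Fano manifold has Property $\cO$.

Let $J_Y(t)$ be Givental's $J$-function at the point $c_1(Y)\log t$, with $z=1$. If $Y$ has Property $\cO$, then by \cite[\S3]{GGI} and \cite[Prop.~3.8]{GI} there is a non-zero class $A_Y\in\rH^\bullet(Y)$ such that
\begin{equation}\label{E:principal}
J_Y(t)=t^{-n/2}e^{Tt}\bigl(A_Y+o(1)\bigr)\qquad\text{as }t\to+\infty.
\end{equation}
Considered up to a scalar, $A_Y$ is the \emph{principal asymptotic class}. \emph{Gamma conjecture I} asserts that it is proportional to the Gamma class $\hG_Y=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of the tangent bundle.

\subsubsection*{Overview}
We start from a toric Fano variety $X$ of Picard number two which contains a projective space with very negative normal directions. As in \cite{GHIKLS}, this produces a very large eigenvalue. We arrange that $-K_X=3H$, and pass to a double cover $Y\to X$ branched along a smooth member of $|4H|$.

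The cover affects the two sides of the problem differently. It divides the anticanonical class by three, while the branch divisor costs at most half of each log discrepancy. Hence $Y$ is K-stable as soon as the stability threshold of $X$ exceeds $2/3$, and we secure this by giving the negative locus codimension at least four. On the quantum side, the cover essentially cubes the eigenvalues, so the large one remains dominant.

\subsubsection*{Results}
For $b\in\{4,5\}$ and $d\ge2$, let
\[
X_{b,d}=\bP_{\bP^{bd+2}}\bigl(\cO(-d)^{\oplus b}\oplus\cO^{\oplus(6-b)}\bigr).
\]
Then $-K_{X_{b,d}}=3H$ for an ample class $H$. Let $Y_{b,d}$ be the double cover of $X_{b,d}$ branched along any smooth member of $|4H|$.

\begin{introthm}[= Theorem \ref{T:Kstable} + Theorem \ref{T:spectrum}]\label{T:A}
The variety $Y_{b,d}$ is a K-stable Fano manifold of dimension $bd+7$ and Picard number two. It has a finite automorphism group and admits a K\"ahler--Einstein metric. Moreover:
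\begin{enumerate}
\item if $d$ is odd, then $Y_{5,d}$ does not have Property $\cO$;
\item for every $d\ge 2$, the variety $Y_{4,d}$ has Property $\cO$.
\end{enumerate}
\end{introthm}

Let $Z\subset Y_{4,d}$ be the preimage of $\bP(\cO^{\oplus2})\subset X_{4,d}$. It is cut out by four sections of a line bundle $\cO(f)$.

\begin{introthm}[= Theorem \ref{T:class}]\label{T:B}
Let $Y=Y_{4,d}$ with $d\ge2$. The sheaf $\cO_Z(2f)$ is exceptional, and $A_Y$ is proportional to $\hG_Y\cdot\Ch(\cO_Z(2f))$. In particular, Gamma conjecture I fails for $Y$.
\end{introthm}

The smallest of these examples has dimension $15$. If vector fields are allowed, there are smaller counterexamples to Conjecture $\cO$.

\begin{introthm}[= Theorem \ref{T:toric}]\label{T:C}
For $r\ge3$, the toric K\"ahler--Einstein Fano manifold $\bP_{\bP^r\times\bP^r}(\cO\oplus\cO(r,-r))$ does not have Property $\cO$.
\end{introthm}

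To our knowledge, these are the first counterexamples to either conjecture which admit K\"ahler--Einstein metrics. We do not settle the case of Picard number one; see Section~\ref{SS:epilogue}.

\subsubsection*{Related work}
The closest earlier work is \cite{GHIKLS}. The idea that an extremal contraction can produce the dominant eigenvalue, with principal class coming from a sheaf on the exceptional locus, is taken from there. That paper also proposes modified conjectures, based on the growth rate of the quantum period in place of $T$. Our results concern the original statements.

Finite covers were used to produce K\"ahler--Einstein and K-stable Fano manifolds by Arezzo--Ghigi--Pirola \cite{AGP} and Dervan \cite{Der}. We use the general descent theorem of Liu--Zhu \cite{LZ} and Zhuang \cite{Zh}. The behaviour of Gamma conjecture I under the quantum Lefschetz principle was studied by Galkin--Iritani \cite{GI}, who used it to propagate the conjecture to hypersurfaces. The varieties of Theorem~\ref{T:C} belong to the class of K\"ahler--Einstein $\bP^1$-bundles introduced by Sakane \cite{Sak}.

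\section*{Notation and conventions}

We work over $\bC$.

\begin{center}
\begin{tabular}{@{}ll@{}}
$\rH^\bullet(Y)$ & even cohomology of $Y$ with complex coefficients\\
$\bP(E)$ & bundle of lines in a vector bundle $E$\\
$\Ch(-)$ & $\sum_j(2\pi\mathtt{i})^j\mathrm{ch}_j(-)$\\
$[D]_m$ & $\prod_{j=1}^m(D+jz)^{-1}$ if $m\ge0$, and $\prod_{j=m+1}^{0}(D+jz)$ if $m<0$\\
$\norm{\,\cdot\,}$ & a norm on $\rH^\bullet(Y)$ with $\norm{1}=1$, submultiplicative for the cup product
\end{tabular}
\end{center}
\medskip

Pullbacks of cohomology classes are denoted by the same letters. Holomorphic functions are evaluated on cohomology classes by Taylor expansion.

\section{Construction of some K-stable Fano varieties}\label{S:construction}

\subsection{Stability thresholds}
Let $(X,\Delta)$ be a log Fano pair and put $L=-K_X-\Delta$. For a prime divisor $E$ over $X$, write $A_{X,\Delta}(E)$ for its log discrepancy, and set
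\[
S_{X,\Delta}(E)=\frac{1}{\mathrm{vol}(L)}\int_0^\infty\mathrm{vol}(L-tE)\,dt,
\qquad
\delta(X,\Delta)=\inf_E\frac{A_{X,\Delta}(E)}{S_{X,\Delta}(E)}.
\]
We need the following results; see \cite{Xu} for a general account.

\begin{thm}\label{T:Kfacts}\leavevmode
\begin{enumerate}
\item \cite{FO,BJ,BX} If $\delta(X,\Delta)>1$, then $(X,\Delta)$ is K-stable and $\Aut(X,\Delta)$ is finite.
\item \cite[\S7]{BJ} Let $X$ be a toric Fano manifold with primitive ray generators $v_i$. Then $\delta(X)^{-1}$ is the largest of the mean values of the functions $1+\langle-,v_i\rangle$ on the anticanonical polytope.
\item \cite[Thm.~1.2]{LZ}, \cite{Zh} Let $Y$ be a Fano manifold and $\pi\colon Y\to X$ a finite Galois cover with $K_Y=\pi^*(K_X+\Delta)$. Then $Y$ is K-polystable if and only if $(X,\Delta)$ is.
\item \cite{CDS,Ti} A K-polystable Fano manifold admits a K\"ahler--Einstein metric.
\end{enumerate}
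\end{thm}

\subsection{Double covers of projective bundles}

\begin{setup}\label{Setup}
Fix $b\in\{4,5\}$ and $d\ge2$. Put $a=6-b$ and $N=bd+3$, and let
\[
X=\bP_{\bP^{N-1}}\bigl(\cO(-d)^{\oplus b}\oplus\cO^{\oplus a}\bigr),\qquad n=\dim X=bd+7.
\]
Let $h$ be the hyperplane class of the base and $\xi$ the class of the dual tautological line bundle. Set
\[
f=\xi-dh,\qquad H=h+2\xi.
\]
The toric variety $X$ has $N$ invariant prime divisors of class $h$, $b$ of class $f$, and $a$ of class $\xi$. Its nef cone is spanned by $h$ and $\xi$, and
\[
\rH^\bullet(X)=\bC[h,\xi]/(h^N,f^b\xi^a),\qquad c_1(X)=Nh+bf+a\xi=3H.
\]
The class $H$ is ample, hence very ample. Choose a smooth divisor $B\in|4H|$, and let $\pi\colon Y\to X$ be the double cover branched along $B$. Then $-K_Y=H$, so $Y$ is a Fano manifold. We write $\mathcal{A}=\pi^*\rH^\bullet(X)$ for the part of the cohomology fixed by the covering involution.
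\end{setup}

\begin{lem}\label{L:cohomology}
The anti-invariant cohomology of $Y$ is concentrated in degree $n$. In particular, $Y$ has Picard number two, and $\rH^\bullet(Y)=\mathcal{A}$ when $n$ is odd.
\end{lem}

\begin{proof}
Let $j\colon X\setminus B\to X$ be the inclusion. The anti-invariant part of $\pi_*\bC_Y$ is $j_!\mathcal{L}$, where $\mathcal{L}$ is a rank one local system with monodromy $-1$ around $B$. Thus $j_!\mathcal{L}=Rj_*\mathcal{L}$. As $X\setminus B$ is smooth and affine, its cohomology with coefficients in $\mathcal{L}$ vanishes above degree $n$, and its compactly supported cohomology vanishes below degree $n$.
\end{proof}

\begin{lem}\label{L:delta}
In Setup~\ref{Setup}, we have $\delta(X)>2/3$.
\end{lem}

\begin{proof}
The functions $1+\langle-,v_i\rangle$ identify the anticanonical polytope with
\[
\Bigl\{(\alpha,\phi,\psi)\in\bR_{\ge0}^N\times\bR_{\ge0}^b\times\bR_{\ge0}^a:\ \textstyle\sum\phi_i+\sum\psi_i=6,\quad\sum\alpha_i=3+d\sum\phi_i\Bigr\}.
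\]
By symmetry, the coordinates in each of the three groups have a common mean value. Call these $\bar\alpha,\bar\phi,\bar\psi$. They are positive and satisfy
\[
b\bar\phi+a\bar\psi=6,\qquad(3+bd)\bar\alpha=3+bd\bar\phi.
\]
The first equation gives $\bar\phi<6/b\le3/2$. The second exhibits $\bar\alpha$ as a weighted average of $1$ and $\bar\phi$, so $\bar\alpha<3/2$.

To bound $\bar\psi$, push Lebesgue measure forward to the simplex $\sum\phi_i+\sum\psi_i=6$. The resulting density is proportional to $(3+d\sum\phi_i)^{N-1}$, an increasing function of $\sum\phi_i$. So the mean of $\sum\phi_i$ is at least its mean for the uniform measure, which is $b$. Hence $a\bar\psi\le6-b=a$, that is, $\bar\psi\le1$. Now apply Theorem~\ref{T:Kfacts}(2).
\end{proof}

\begin{thm}\label{T:Kstable}
In Setup~\ref{Setup}, the variety $Y$ is K-stable, has a finite automorphism group, and admits a K\"ahler--Einstein metric.
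\end{thm}

\begin{proof}
Put $\Delta=\frac12B$, so that $K_Y=\pi^*(K_X+\Delta)$. Let $E$ be a prime divisor over $X$. Since $-K_X-\Delta\sim_{\bQ}-\frac13K_X$, we have $S_{X,\Delta}(E)=\frac13S_X(E)$. Since $(X,B)$ is log canonical,
\[
A_{X,\Delta}(E)=A_X(E)-\tfrac12\mathrm{ord}_E(B)\ge\tfrac12A_X(E).
\]
By Lemma~\ref{L:delta}, it follows that $\delta(X,\Delta)\ge\frac32\delta(X)>1$. Theorem~\ref{T:Kfacts} now shows that $\Aut(X,B)$ is finite, and that $Y$ is K-polystable and K\"ahler--Einstein.

It remains to prove $\rH^0(Y,T_Y)=0$. Indeed, $\Aut(Y)$ is then finite, and a K-polystable Fano manifold with finite automorphism group is K-stable. Decomposing under the covering involution gives
\[
\pi_*T_Y=T_X(-\log B)\oplus T_X(-2H).
\]
The first summand has no sections because $\Aut(X,B)$ is finite. For the second, twist the Euler sequence $0\to\cO^{\oplus2}\to\bigoplus_i\cO(D_i)\to T_X\to0$ by $-2H$. Each $D_i-2H$ has negative degree on the fibres of $X\to\bP^{N-1}$, and $\rH^1(X,\cO(-2H))=0$ by Kodaira vanishing. Hence $\rH^0(X,T_X(-2H))=0$.
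\end{proof}

\section{Quantum cohomology of the double covers}\label{S:spectrum}

Throughout this section we remain in Setup~\ref{Setup}.

\subsection{The \texorpdfstring{$J$}{J}-function}
Let $J_Y(q,z)$ be the small $J$-function at $h\log q_1+\xi\log q_2$, normalized to have leading term $q_1^{h/z}q_2^{\xi/z}$. For a pair $(k,l)$ we always write
\[
\nu=k+2l.
\]
This is the anticanonical degree of a curve on $Y$ of degrees $k$ and $l$ with respect to $h$ and $\xi$. The following is a standard form of the quantum Lefschetz principle. We include its derivation from Givental's theorem.

\begin{prop}\label{P:J}
We have $J_Y(q,z)=q_1^{h/z}q_2^{\xi/z}\sum_{k,l\ge0}c_{k,l}\,q_1^kq_2^l$, where
\begin{equation}\label{E:c}
c_{k,l}=[h]_k^N\,[f]_{l-dk}^b\,[\xi]_l^a\prod_{j=1}^{2\nu}\bigl(8H+(4j-2)z\bigr).
\end{equation}
\end{prop}

\begin{proof}
Denote the right hand side by $I(q,z)$. If $z$ and divisor classes have degree one, then $c_{k,l}$ is homogeneous of degree $-3\nu+2\nu=-\nu$. The only term with $\nu=1$ is $c_{1,0}$, which is divisible by $f$. Therefore
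\begin{equation}\label{E:nomirrormap}
I(q,z)=1+(h\log q_1+\xi\log q_2)z^{-1}+O(z^{-2}).
\end{equation}

Put $L=2H$ and consider the toric manifold $P=\bP_X(\cO\oplus\cO(-L))$. It has fibre coordinates $y$ and $w$ of classes $\eta$ and $\eta-L$, and its nef cone is spanned by $h,\xi,\eta$. If $F$ is an equation of $B$, then $Y=\{y^2=w^2F\}\subset P$. The classes $[Y]=2\eta$ and $c_1(P)-[Y]=H$ are nef. Since $w$ does not vanish on $Y$, we have $\eta|_Y=L$. The restriction to $Y$ of the hypergeometric series of this hypersurface is thus
\[
\widetilde I=q_1^{h/z}q_2^{\xi/z}q_3^{L/z}\sum_{k,l,e\ge0}q_1^kq_2^lq_3^e\,[h]_k^N[f]_{l-dk}^b[\xi]_l^a\,[0]_{e-2\nu}\,[L]_e\prod_{j=1}^{2e}(2L+jz).
\]
Write $\widetilde I=I_0+I_1z^{-1}+O(z^{-2})$. Givental's mirror theorem \cite[Thm.~0.1]{Giv}, together with \cite{KKP}, states that $\widetilde I/I_0$ and the $J$-function of $Y$ at $I_1/I_0$ have the same pushforward to $P$. Both take values in $\mathcal{A}$, because Gromov--Witten invariants are preserved by the covering involution. Pushforward to $P$ is injective on $\mathcal{A}$, since $\pi_*\pi^*=2$. So the two series are equal.

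We now sum over $e$. We have $[L]_e\prod_{j=1}^{2e}(2L+jz)=\prod_{j=1}^e(4L+(4j-2)z)$. Also, $[0]_m$ vanishes for $m<0$ and equals $1/(m!\,z^m)$ for $m\ge0$. Putting $e=2\nu+m$, the binomial theorem gives
\[
\sum_{m\ge0}\frac{q_3^m}{m!}\prod_{j=2\nu+1}^{2\nu+m}\Bigl(\frac{4L}{z}+4j-2\Bigr)=(1-4q_3)^{-L/z-2\nu-1/2}.
\]
Hence $\widetilde I=(1-4q_3)^{-1/2}\,I\bigl((q_1\sigma^2,q_2\sigma^4),z\bigr)$, where $\sigma=q_3/(1-4q_3)$. In view of \eqref{E:nomirrormap}, the mirror theorem says precisely that $J_Y=I$.
\end{proof}

The subspace $\mathcal{A}$ is closed under $\star$, being the invariants of the covering involution.

\begin{prop}\label{P:ring}
Put $u=x+2y$ and $w=y-dx$. Sending $x\mapsto h$ and $y\mapsto\xi$ defines an isomorphism
\[
R:=\bC[x,y]\big/\bigl(x^N-64\,w^{bd}u^2,\ \ w^by^a-64^2u^4\bigr)\xrightarrow{\ \sim\ }(\mathcal{A},\star),
\]
which takes $u$ to $c_1(Y)$.
\end{prop}

\begin{proof}
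Let $\theta_h=zq_1\partial_{q_1}$, $\theta_\xi=zq_2\partial_{q_2}$, $\theta_f=\theta_\xi-d\theta_h$ and $\theta_H=\theta_h+2\theta_\xi$. Comparing $c_{k,l}$ with $c_{k+1,l}$ and with $c_{k,l+1}$ shows that $J_Y$ is annihilated by
\[
\theta_h^N-q_1\prod_{j=0}^{d-1}(\theta_f-jz)^b\prod_{j=1}^2\bigl(8\theta_H+(4j-2)z\bigr)
\quad\text{and}\quad
\theta_f^b\theta_\xi^a-q_2\prod_{j=1}^4\bigl(8\theta_H+(4j-2)z\bigr).
\]
For the first operator, the boundary terms $k=0$ vanish because $h^N=0$. For the second, the boundary terms $l=0$ are divisible by $f^b\xi^a=0$.

An operator annihilating the $J$-function gives a relation in small quantum cohomology upon setting $z=0$ and replacing $\theta_D$ by $D$ \cite[Thm.~10.3.1]{CK}. Taking $q_1=q_2=1$, we obtain a homomorphism $R\to\mathcal{A}$. It is surjective, since $\star$ differs from the cup product by terms of lower degree. The leading forms of the two relations are $x^N$ and $w^by^a$, which are coprime of degrees $N$ and $6$. Thus $\dim R\le6N=\dim\mathcal{A}$.
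\end{proof}

\subsection{The spectrum}
Consider the polynomials
\[
p(s)=s^a(s-d)^{b(2d+1)}-1,\qquad u(s)=64(1+2s)^3(s-d)^{bd},
\]
and put $U=64\,d^{bd}$.

\begin{lem}\label{L:localization}
There is an isomorphism $R[u^{-1}]\cong\bC[s,(1+2s)^{-1}]/(p(s))$ taking $u$ to $u(s)$.
\end{lem}

\begin{proof}
In $R[u^{-1}]$, the second relation shows that $w$ and $y$ are units, and the first then shows that $x$ is a unit. Put $s=y/x$, so that $w=(s-d)x$ and $u=(1+2s)x$. The first relation becomes
\[
x^3=64(s-d)^{bd}u^2,\qquad\text{equivalently}\qquad x=64(1+2s)^2(s-d)^{bd}.
\]
This eliminates $x$ and gives $u=u(s)$. It also gives $64^2u^4=x^6(s-d)^{-2bd}$. So the second relation becomes $(s-d)^bs^a=(s-d)^{-2bd}$, which is $p(s)=0$.
\end{proof}

We call a root $s$ of $p$ \emph{small} if $|s|\le1/2$.

\begin{lem}\label{L:roots}
The polynomial $p$ has exactly $a$ small roots, counted with multiplicity. They satisfy $|s|<1/50$ and $|u(s)|>\frac34U$. Every other root satisfies $|u(s)|<\frac34U$.
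\end{lem}

\begin{proof}
Note that $a\le2$ and $b(2d+1)\ge20$. On the circle $|s|=1/2$ we have $|p(s)+1|\ge\frac14(3/2)^{20}>1$, so the count follows from Rouch\'e's theorem. A small root has $|s|^a\le(3/2)^{-20}$, hence $|s|\le(3/2)^{-10}<1/50$. By Bernoulli's inequality,
\[
|u(s)|/U=|1+2s|^3\,|1-s/d|^{bd}\ge(1-6|s|)(1-b|s|)\ge1-\tfrac{11}{50}>\tfrac34.
\]

Now let $s$ be a root with $\rho:=|s|>1/2$. The equation $p(s)=0$ gives $|s-d|^{bd}=\rho^{-\kappa}$, where $\kappa=ad/(2d+1)\in(0,1)$. Thus
\[
|u(s)|/64\le g(\rho):=(1+2\rho)^3\rho^{-\kappa}.
\]
We must show that $g(\rho)<\frac34d^{bd}$, a number which is at least $192$. If $\rho\le1$, then $g(\rho)\le54$. If $\rho\ge1$, then $|s-d|\le1$, so $\rho\le d+1$. As $g$ is increasing on $[1,\infty)$, we get $g(\rho)\le(2d+3)^3(d+1)^{-\kappa}$. For $(b,d)=(4,2)$ this is $343\cdot3^{-4/5}<192$. For $(b,d)=(5,2)$ it is less than $343<768$. For $d\ge3$ it is less than $27d^3\le d^6<\frac34d^{bd}$.
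\end{proof}

\begin{thm}\label{T:spectrum}
In Setup~\ref{Setup}, the following hold.
\begin{enumerate}
\item If $b=5$ and $d$ is odd, then $T$ is not an eigenvalue of $c_1(Y)\star(-)$.
\item If $b=4$, then $Y$ has Property $\cO$, and $T>U$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\rH^\bullet(Y)$ is a module over $\mathcal{A}$ containing $\mathcal{A}$, the operator $c_1(Y)\star(-)$ has the same set of eigenvalues on the two spaces. By Proposition~\ref{P:ring} and Lemmas~\ref{L:localization} and \ref{L:roots}, any eigenvalue of modulus $T$ is the value of $u(s)$ at a small root, and at no other root.

In case (1) there is a single small root $s$. It is real, because $p$ has real coefficients. Since $bd$ is odd, $u(s)<0$. So the only eigenvalue of modulus $T$ is $-T$.

In case (2) we have $p(0)<0<p(\pm1/2)$. Hence the two small roots are real and simple, say $s_-<0<s_+$. On the interval $|s|\le1/50$, the function $u(s)$ is positive and
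\[
\frac{u'(s)}{u(s)}=\frac{6}{1+2s}-\frac{4d}{d-s}>0.
\]
Therefore $0<u(s_-)<U<u(s_+)$. It follows that $T=u(s_+)$ is the only eigenvalue of modulus $T$, and that it has multiplicity one on $\mathcal{A}$. Finally, $n=4d+7$ is odd, so $\rH^\bullet(Y)=\mathcal{A}$ by Lemma~\ref{L:cohomology}.
\end{proof}

\section{Failure of the conjectures in further detail}\label{S:class}

\subsection{The principal asymptotic class}\label{SS:class}
In this subsection $b=4$, so that $a=2$, $N=4d+3$ and $U=64\,d^{4d}$. Let $Z\subset Y$ be the scheme-theoretic preimage of $\bP(\cO^{\oplus2})=\bP^{N-1}\times\bP^1$. As $\pi$ is flat, $Z$ is the zero locus of a regular section of $\cO(f)^{\oplus4}$. Define
\[
\alpha=\frac{f^4\;\Gamma(1+h)^N\,\Gamma(1+\xi)^2}{\Gamma(1-f)^4\;16^H\,\Gamma(2H+\frac12)}\in\rH^\bullet(Y).
\]
This class is non-zero, since its term of lowest degree is $f^4/\sqrt\pi$.

\begin{lem}\label{L:alpha}
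The sheaf $\cO_Z(2f)$ is exceptional, and $\hG_Y\cdot\Ch(\cO_Z(2f))=16\pi^{9/2}\alpha$.
\end{lem}

\begin{proof}
By the Koszul resolution, $\mathrm{Ext}^\bullet(\cO_Z,\cO_Z)$ is a sum of shifts of the spaces
\[
\rH^*(Z,\cO(if))=\rH^*\bigl(\bP^{N-1}\times\bP^1,\ \cO(-id,i)\oplus\cO(-id-2,i-4)\bigr),\qquad0\le i\le4,
\]
the $i$-th one occurring $\binom4i$ times. Since $4d+2=N-1$, all of these line bundles are acyclic except $\cO(0,0)$. This proves the first claim.

The same resolution gives $\Ch(\cO_Z(2f))=e^{4\pi\mathtt{i}f}(1-e^{-2\pi\mathtt{i}f})^4=16\sin^4(\pi f)$. In K-theory we have $T_Y=T_X+\cO(2H)-\cO(4H)$, so
\[
\hG_Y=\Gamma(1+h)^N\,\Gamma(1+f)^4\,\Gamma(1+\xi)^2\,\frac{\Gamma(1+2H)}{\Gamma(1+4H)}.
\]
The second claim follows from the reflection and duplication formulas, in the forms
\[
\Gamma(1+f)\sin(\pi f)=\frac{\pi f}{\Gamma(1-f)},\qquad\frac{\Gamma(1+2H)}{\Gamma(1+4H)}=\frac{\sqrt\pi}{16^H\,\Gamma(2H+\frac12)}.\qedhere
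\]
\end{proof}

From now on $z=1$, so that $J_Y(t)=\sum_{k,l\ge0}t^{\nu+H}c_{k,l}$. Put $m=dk-l$, and for $j\ge1$ consider the index sets
\[
\Omega=\{(k,l)\in\bZ_{\ge0}^2:m\ge1\},\qquad\Omega_j=\{(k,l)\in\Omega:l\ge j\text{ and }m\ge j\}.
\]
For $(k,l)\in\Omega$ we have $[f]_{-m}^4=f^4\,\Gamma(m-f)^4/\Gamma(1-f)^4$. Hence \eqref{E:c} can be written as
\begin{equation}\label{E:gamma}
c_{k,l}=\alpha\cdot\gamma(k+h,l+\xi),\qquad\text{where}\quad
\gamma(k,l)=\frac{\Gamma(dk-l)^4\;16^{k+2l}\;\Gamma(2k+4l+\frac12)}{\Gamma(1+k)^N\,\Gamma(1+l)^2}.
\end{equation}
The numbers $\gamma(k,l)$ are positive on $\Omega$. We set
\[
w_t(k,l)=t^\nu\gamma(k,l),\qquad W(t)=\sum_{(k,l)\in\Omega}w_t(k,l).
\]
By Lemma~\ref{L:boundary}, this series converges, and the indices outside $\Omega_j$ contribute little. The next lemma shows that on $\Omega_j$ the shift by $(h,\xi)$ in \eqref{E:gamma} has little effect on average.

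\begin{lem}\label{L:shift}
There is a constant $C$ such that for every $j\ge2d$ and every $T_1>U$,
\[
\sum_{(k,l)\in\Omega_j}\norm{t^{\nu+H}\gamma(k+h,l+\xi)-w_t(k,l)}\le Cj^{-1/2}\,W(t)+O(e^{T_1t})\qquad\text{as }t\to+\infty.
\]
The implied constant may depend on $j$ and $T_1$.
\end{lem}

\begin{proof}
In this proof, $C$ denotes various constants independent of $j,k,l$ and $t$. Regard $\log w_t$ as a function of real variables, and let $\lambda_1,\lambda_2$ be its partial derivatives at $(k,l)\in\Omega_j$.

Within distance one of such a point along either coordinate direction, the argument of each Gamma function in \eqref{E:gamma} is at least $j/d$. For $p\ge2$, the $p$-th derivative of $\log\Gamma(x)$ is $O(1/x)$ on $[1,\infty)$. So on these segments all partial derivatives of $\log w_t$ of order between $2$ and $n$ are bounded by $C/j$. By Taylor's formula,
\begin{equation}\label{E:neighbours}
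e^{\pm\lambda_1}w_t(k,l)\le(1+C/j)\,w_t(k\pm1,l),\qquad e^{\pm\lambda_2}w_t(k,l)\le(1+C/j)\,w_t(k,l\pm1).
\end{equation}
Likewise, $t^{\nu+H}\gamma(k+h,l+\xi)=w_t(k,l)\exp(\lambda_1h+\lambda_2\xi+\epsilon)$ for a class $\epsilon$ of positive degree with $\norm{\epsilon}\le C/j$. Since products of more than $n$ classes of positive degree vanish,
\begin{equation}\label{E:nilpotent}
\norm{t^{\nu+H}\gamma(k+h,l+\xi)-w_t(k,l)}\le C\,w_t(k,l)\Bigl(j^{-1}+\sum_{i=1,2}\bigl(|\lambda_i|+|\lambda_i|^n\bigr)\Bigr).
\end{equation}

The four neighbours in \eqref{E:neighbours} lie in $\Omega$. Summing over $\Omega_j$ therefore gives $\sum_{\Omega_j}w_t\cosh\lambda_i\le(1+C/j)W(t)$. By Lemma~\ref{L:boundary}, $\sum_{\Omega_j}w_t=W(t)+O(e^{T_1t})$. Subtracting,
\begin{equation}\label{E:cosh}
\sum_{\Omega_j}w_t\cdot(\cosh\lambda_i-1)\le Cj^{-1}W(t)+O(e^{T_1t}),\qquad i=1,2.
\end{equation}
For real $\lambda$ we have $\lambda^2+|\lambda|^n\le C(\cosh\lambda-1)$ and $|\lambda|\le j^{-1/2}+j^{1/2}\lambda^2$. The result follows by inserting these inequalities in \eqref{E:nilpotent}, summing, and using \eqref{E:cosh}.
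\end{proof}

\begin{thm}\label{T:class}
For $b=4$ and $d\ge2$, the principal asymptotic class of $Y$ is proportional to $\hG_Y\cdot\Ch(\cO_Z(2f))$. In particular, $Y$ has Property $\cO$ and does not satisfy Gamma conjecture I.
\end{thm}

\begin{proof}
By Theorem~\ref{T:spectrum}(2), the expansion \eqref{E:principal} holds and we can choose $T_1$ with $U<T_1<T$. Combining \eqref{E:gamma} with Lemmas~\ref{L:shift} and \ref{L:boundary}, we find a constant $C$ such that for every $j\ge2d$,
\begin{equation}\label{E:final}
\norm{J_Y(t)-W(t)\,\alpha}\le Cj^{-1/2}\,W(t)+O(e^{T_1t}).
\end{equation}
By \eqref{E:principal}, we have $e^{T_1t}=o(\norm{J_Y(t)})$. Using \eqref{E:final} for one value of $j$, we deduce that $e^{T_1t}=o(W(t))$. Now divide \eqref{E:final} by $W(t)$, and let first $t$ and then $j$ tend to infinity. This gives $J_Y(t)/W(t)\to\alpha$. Hence $A_Y$ is proportional to $\alpha$, which is identified in Lemma~\ref{L:alpha}.

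The component of $\alpha$ in $\rH^0(Y)$ is $0$, whereas that of $\hG_Y$ is $1$. So $A_Y$ is not proportional to $\hG_Y$.
\end{proof}

\begin{rem}
The quantum period of $Y$ is the component of $J_Y(t)$ in $\rH^0(Y)$. Only the terms with $m\le0$ contribute to it. By \eqref{E:multinomial}, its exponential growth rate is at most $\frac{64}{27}(4d+9)^3$, while $T>64\,d^{4d}$. Thus, among K-stable Fano manifolds, the ratio of $T$ to this growth rate is not bounded by any exponential function of the dimension.
\end{rem}

\subsection{Toric examples}

\begin{thm}\label{T:toric}
For $r\ge3$, the variety $V=\bP_{\bP^r\times\bP^r}(\cO\oplus\cO(r,-r))$ is a K\"ahler--Einstein Fano manifold, and no eigenvalue of $c_1(V)\star(-)$ of maximal modulus has multiplicity one.
\end{thm}

\begin{proof}
The primitive ray generators of the fan of $V$ are the exponents of
\[
\Phi=\sum_{i=1}^r(x_i+x_i')+\frac{y^r}{x_1\cdots x_r}+\frac{y^{-r}}{x_1'\cdots x_r'}+y+y^{-1}.
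\]
The primitive relations have degrees $1$, $1$ and $2$, so $V$ is Fano. The fan is preserved by the permutations of the homogeneous coordinates on each factor $\bP^r$, and by the involution $\sigma\colon(x,x',y)\mapsto(x',x,y^{-1})$. The vectors fixed by the permutations are the multiples of the exponent of $y$, and $\sigma$ negates them. Thus $V$ is a symmetric toric Fano manifold, and so it is K\"ahler--Einstein by \cite{BS}.

By \cite{Bat,Giv}, the ring $(\rH^\bullet(V),\star)$ is the Jacobian ring of $\Phi$, with $c_1(V)$ corresponding to $\Phi$. An eigenvalue of multiplicity one is attained at a unique critical point, which must be fixed by $\sigma$. The critical points are given by $x_i=x$ and $x_i'=x'$ for all $i$, where
\[
x^{r+1}=y^r,\qquad(x')^{r+1}=y^{-r},\qquad r(x-x')+y-y^{-1}=0.
\]
At a fixed one, $y=\pm1$ and $|x|=|x'|=1$, so $|\Phi|\le2r+4$. It therefore suffices to find a critical value of larger modulus.

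Take $(x,x',y)=(v^r,v^{-r},v^{r+1})$ with $v=-e^\tau$ and $\tau>0$. This is a critical point if and only if $\sinh((r+1)\tau)=r\sinh(r\tau)$. The quotient $\sinh((r+1)\tau)/\sinh(r\tau)$ is less than $e^\tau/(1-e^{-2r\tau})$, so it is less than $3$ when $e^\tau=5/2$. It tends to infinity with $\tau$. Hence there is a solution with $e^\tau>5/2$. For this solution $\cosh((r+1)\tau)\le r\cosh(r\tau)$, and so
\[
|\Phi|=2(r+1)\cosh(r\tau)-2\cosh((r+1)\tau)\ge2\cosh(r\tau)>(5/2)^r>2r+4.\qedhere
\]
\end{proof}

\subsection{Epilogue: Picard number one}\label{SS:epilogue}
In Theorem~\ref{T:class}, the principal class is supported on the locus contracted by the nef class $\xi$. A Fano manifold of Picard number one has no such contraction, and our construction says nothing about the following.

\begin{quest}
Do Conjecture $\cO$ and Gamma conjecture I hold for Fano manifolds of Picard number one? Do they hold, more generally, when every effective divisor is nef?
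\end{quest}

We have also not tried to find the smallest dimension of a K-stable counterexample.

\appendix

\section{Estimates for the boundary terms}

We use the notation of Section~\ref{SS:class}.

\begin{lem}\label{L:boundary}
The series $W(t)$ converges for all $t>0$. For every $j\ge1$ and $T_1>U$, both
\[
\sum_{(k,l)\in\Omega\setminus\Omega_j}w_t(k,l)\qquad\text{and}\qquad\sum_{(k,l)\in\bZ_{\ge0}^2\setminus\Omega_j}\norm{t^{\nu+H}c_{k,l}}
\]
are $O(e^{T_1t})$ as $t\to+\infty$.
\end{lem}

\begin{proof}
For $(k,l)\notin\Omega$, let
\[
\bar c_{k,l}=\frac{\prod_{i=1}^{2\nu}(4i-2)}{k!^N\,(l-dk)!^4\,l!^2}\le\frac{16^\nu(2\nu)!}{k!^N\,(l-dk)!^4\,l!^2}
\]
be the component of $c_{k,l}$ in degree zero. For $(k,l)\in\Omega$, put $\bar c_{k,l}=\gamma(k,l)$. By \eqref{E:c}, the class $c_{k,l}/\bar c_{k,l}$ equals $1$ or $f^4/\sqrt\pi$, multiplied by a fixed number of products of the form $\prod_{i\le e}(1+O(1/i))$ with $e=O(\nu)$. Hence $\norm{c_{k,l}}\le C(1+\nu)^C\,\bar c_{k,l}$ for some $C$. Moreover, $\norm{t^H}$ is bounded by a polynomial in $\log t$, and there are at most $\nu+1$ indices for each $\nu$. So for the two estimates it suffices to prove that
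\begin{equation}\label{E:goal}
\bar c_{k,l}\le C_j(1+\nu)^{C_j}\,\frac{U^\nu}{\nu!}\qquad\text{for }(k,l)\notin\Omega_j.
\end{equation}

First let $(k,l)\in\Omega$. We have $\Gamma(m)\le(dk)!/l!\le d^{dk}k!^d/l!$ and $\Gamma(2\nu+\frac12)\le\sqrt\pi\,(2\nu)!\le\sqrt\pi\,4^\nu\nu!^2$. Since $N=4d+3$ and $k\le\nu$, this gives
\[
\gamma(k,l)\le\sqrt\pi\,\Bigl(\frac{\nu!}{k!\,l!^2}\Bigr)^3\,\frac{U^\nu}{\nu!}.
\]
The multinomial coefficient is at most $3^\nu$, so $W(t)$ converges. It is also at most $\nu^{2l}$, which proves \eqref{E:goal} when $(k,l)\in\Omega$ and $l<j$.

It remains to treat $m<j$. Suppose that $m\le0$. The $N+6$ factorials in the denominator of $\bar c_{k,l}$ have arguments adding up to $3\nu$, so their product is at least $(3\nu)!/(N+6)^{3\nu}$. Using $\binom{3\nu}{\nu}\ge(27/4)^\nu/(3\nu+1)$, we get
\begin{equation}\label{E:multinomial}
\bar c_{k,l}\le16^\nu(N+6)^{3\nu}\,\frac{(2\nu)!}{(3\nu)!}\le(3\nu+1)\,\frac{T_0^\nu}{\nu!},\qquad T_0:=\frac{64}{27}(4d+9)^3.
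\end{equation}
If $1\le m<j$, then $Nk+2l=3\nu+4m$, so $k!^Nl!^2\ge(3\nu)!/(N+6)^{3\nu+4m}$. Thus \eqref{E:multinomial} holds for $\gamma(k,l)$ up to a factor depending only on $j$ and $d$.

Finally, $T_0<U$. For $d=2$ this is the inequality $17^3/27<256$, and for $d\ge3$ we have $(4d+9)^3/27\le13d^3<d^{4d}$. This proves \eqref{E:goal}.
\end{proof}

\end{document}
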